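# A short proof of the dimension-independent spectral gap for Markov chain Monte Carlo on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lie, Rudolf, Sprungk and Sullivan showed that their reprojected preconditioned Crank–Nicolson algorithm on the sphere has a dimension-independent spectral gap whenever the potential is bounded. We give an elementary, self-contained proof. An explicit formula joins two independent Gaussian vectors by finitely many proposal steps, and the Cauchy–Schwarz inequality along this path bounds the norm of the transition operator. For step size $s$ and a potential of oscillation $\Delta$, the gap is at least $s^2\mathrm e^{-\Delta}/9$. A path of two steps gives the bound $\mathrm e^{-\Delta}/4$ for elliptical slice sampling with a bounded, upper semicontinuous potential.

**Keywords.** Spectral gap • dimension independence • angular central Gaussian prior • canonical paths • elliptical slice sampling

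**2020 Mathematics Subject Classification.** 60J22 • 62H11 • 65C40

## 1 Introduction

A Markov chain Monte Carlo (MCMC) method for a discretised function-space problem should keep its efficiency as the discretisation is refined. The preconditioned Crank–Nicolson (pCN) algorithm (Cotter et al., 2013) and the elliptical slice sampler (ESS) of Murray et al. (2010) are standard choices for this purpose when the prior is Gaussian. Lie et al. (2023) transferred both to spheres with angular central Gaussian (ACG) priors. Their algorithms lift the current direction to the ambient space, make a move there, and project back.

Their main theorem (Theorem 3.10; we use the numbering of the arXiv version) states that, for a bounded potential and any step size, the absolute $L^2$-spectral gap of the reprojected pCN kernel is bounded away from zero uniformly in the dimension. We prove this theorem from the definition of the algorithm, using no results from the convergence theory of Markov chains.

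### 1.1 Contribution

For $s<1$, a Markov chain driven by the Gaussian pCN proposal never becomes independent of its starting point. A path argument, however, needs only the joint laws of consecutive states, and these can be prescribed without the Markov property. Once that property is dropped, exact independence is reached in $\lceil 2/s\rceil$ steps, in every dimension. This observation gives:

1. a proof of the theorem of Lie et al. (2023), under the same hypotheses and with an explicit constant, consisting of one Gaussian formula and one chain of inequalities;
2. as a by-product, a dimension-independent gap for the ESS and the reprojected ESS with bounded, upper semicontinuous potentials. For this class it answers a question in the closing remarks of that paper.

### 1.2 Outline

After a comparison with earlier arguments and some notation, Section 2 constructs the Gaussian path and shows how a path bounds a spectral gap. Section 3 applies this on the sphere. The proof of the main theorem is complete at the end of Section 3.2, and Section 3.3 treats the ESS. Section 4 notes the limits of the method.

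### 1.3 Overview of related work

The proof of Lie et al. (2023) combines four results:

- (i) a uniform spectral gap for the Gaussian proposal, taken from the weak Harris analysis of Hairer et al. (2014);
- (ii) the comparison theorem of Vollmer (2015), which controls the top of the spectrum after the Metropolis correction;
- (iii) positivity of the pCN Metropolis operator (Rudolf and Sprungk, 2018), which controls the bottom of the spectrum;
- (iv) monotonicity of the gap under push-forward of kernels (Rudolf and Sprungk, 2022).

The shortest route that we can assemble from the present literature has the same four parts. For (i), one can use the inequality of Gebelein (1941), usually proved by expansion in Hermite polynomials. For (ii), Kim and Rao (2026, Theorem 1) give a short proof by the perturbation argument of Holley and Stroock (1987), and attribute the result to Madras and Piccioni (1999). Our proof keeps the two density bounds of the Holley–Stroock argument. It replaces (i) by formula (2.2) below and needs neither (iii) nor (iv).

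The individual devices have precedents. Rotating a Gaussian vector into an independent copy is the Maurey–Pisier method (Pisier, 1986). Closest to our argument is that of Kindler et al. (2018), who divide this rotation into $n$ equal steps and use subadditivity to bound the noise sensitivity of sets at correlation $\cos(\pi/(2n))$. We add independent noise at each vertex so that every step size is covered. Telescoping followed by Cauchy–Schwarz is the canonical path method (Diaconis and Stroock, 1991). Testing against two functions is the least-squares description of maximal correlation (see Breiman and Friedman, 1985). By alternating the two functions along the path, we control both ends of the spectrum at once.

For the ESS, Natarovskii et al. (2021) proved geometric ergodicity in finite dimension, and Hasenpflug et al. (2025) proved reversibility in Hilbert spaces. For a constant potential the gap is $1/2$ (Liu et al., 2026, Section S2.2). Rudolf and Schär (2026) report knowing of no theory that confirms the dimension independence observed in experiments.

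### 1.4 Preliminaries and notation

Given a probability measure $\mu$ and a Markov kernel $K$ on a measurable space $\mathbb X$, we write
$$
(\mu\otimes K)(\mathrm dx,\mathrm dy):=\mu(\mathrm dx)\,K(x,\mathrm dy).
$$
The kernel is *$\mu$-invariant* if both marginals of this measure are $\mu$. It is *$\mu$-reversible* if this measure is symmetric, i.e. unchanged by exchanging the coordinates. Reversibility implies invariance.

Let $L^2_{0,\mu}$ be the space of real, square-integrable functions with $\mu$-mean zero. By Jensen's inequality, a $\mu$-invariant kernel acts as a contraction on this space through $Kf(x):=\int f(y)\,K(x,\mathrm dy)$. Its *spectral gap* is
$$
\operatorname{gap}_\mu(K):=1-\|K\|_{L^2_{0,\mu}\to L^2_{0,\mu}}=\inf_{f,g}\bigl(1-\langle g,Kf\rangle_\mu\bigr),\tag{1.1}
$$
where $f$ and $g$ range over the unit vectors of $L^2_{0,\mu}$. For a bounded function $\Phi$ we put $\operatorname{osc}\Phi:=\sup\Phi-\inf\Phi$.

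## 2 Paths and spectral gaps

Let $\gamma$ be a symmetric probability measure on $\mathbb X\times\mathbb X$. By a *$\gamma$-path of length $n$* we mean random variables $Z_0,\dots,Z_n$ such that
$$
(Z_{k-1},Z_k)\sim\gamma\quad\text{for }1\leqslant k\leqslant n,\qquad\text{and}\qquad Z_0,\ Z_n\text{ are independent.}
$$

### 2.1 Gaussian paths in Hilbert spaces

Fix a Gaussian measure $\mathrm N(0,C)$ on a separable Hilbert space $\mathbb H$. The main theorem needs only $\mathbb H=\mathbb R^d$. For $\rho\in[-1,1]$, define the symmetric measure
$$
\mathrm N_\rho:=\mathrm N\left(0,\begin{pmatrix}C&\rho C\\ \rho C&C\end{pmatrix}\right)\quad\text{on }\mathbb H\times\mathbb H .
$$
Under $\mathrm N_0$ the two coordinates are independent. If $\xi_1,\dots,\xi_\ell$ are independent with law $\mathrm N(0,C)$ and $u,v\in\mathbb R^\ell$ are unit vectors, then comparing covariances gives
$$
\Bigl(\sum_i u_i\xi_i,\ \sum_i v_i\xi_i\Bigr)\sim\mathrm N_{u\cdot v}.\tag{2.1}
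$$

**Lemma 2.1.** *Let $s\in(0,1]$ and $\rho=\sqrt{1-s^2}$. There is an $\mathrm N_\rho$-path of length $n=\lceil 2/s\rceil$.*

**Proof.** Put $\theta:=\pi/(2n)$. Then $0<\sin\theta<\theta<s\leqslant1$, so $\cos\theta>\rho\geqslant 0$ and $a:=\rho/\cos\theta$ lies in $[0,1)$. Take independent $U,V,W_0,\dots,W_n$ with law $\mathrm N(0,C)$, and set
$$
Z_k:=\sqrt a\,\bigl(\cos(k\theta)\,U+\sin(k\theta)\,V\bigr)+\sqrt{1-a}\;W_k .\tag{2.2}
$$
Each $Z_k$ has a coefficient vector of length one. For $j\neq k$, the coefficient vectors of $Z_j$ and $Z_k$ have inner product $a\cos((j-k)\theta)$. This equals $\rho$ if $|j-k|=1$ and $0$ if $|j-k|=n$. Now apply (2.1). ∎

### 2.2 From a path to a spectral gap

The next statement holds on any measurable space.

**Proposition 2.2.** *Let $\mu$ and $\mu_0$ be probability measures with $0<m\leqslant \mathrm d\mu/\mathrm d\mu_0\leqslant M<\infty$, and let $\gamma$ be a symmetric probability measure with marginals $\mu_0$. Suppose that $K$ is $\mu$-invariant, that $\mu\otimes K\geqslant m\gamma$, and that there is a $\gamma$-path $Z_0,\dots,Z_n$. Then*
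$$
\operatorname{gap}_\mu(K)\geqslant\frac{m}{Mn^2}.
$$

**Proof.** Every unit vector $h\in L^2_{0,\mu}$ lies in $L^2(\mu_0)$, because $m>0$. With $c:=\int h\,\mathrm d\mu_0$, it satisfies
$$
M\operatorname{Var}_{\mu_0}(h)\geqslant\int(h-c)^2\,\mathrm d\mu=1+c^2\geqslant1.\tag{2.3}
$$
Let $f,g\in L^2_{0,\mu}$ be unit vectors. Put $h_k:=g$ for even $k$ and $h_k:=f$ for odd $k$. Then
$$
\begin{aligned}
2-2\langle g,Kf\rangle_\mu
&=\int\bigl(g(x)-f(y)\bigr)^2\,(\mu\otimes K)(\mathrm dx,\mathrm dy)&&\text{by invariance}\\
&\geqslant m\int\bigl(g(x)-f(y)\bigr)^2\,\gamma(\mathrm dx,\mathrm dy)&&\text{since }\mu\otimes K\geqslant m\gamma\\
&=\frac mn\sum_{k=1}^n\mathbb E\Bigl[\bigl(h_{k-1}(Z_{k-1})-h_k(Z_k)\bigr)^2\Bigr]&&\text{since }\gamma\text{ is symmetric}\\
&\geqslant\frac m{n^2}\,\mathbb E\Bigl[\bigl(h_0(Z_0)-h_n(Z_n)\bigr)^2\Bigr]&&\text{by Cauchy–Schwarz}\\
&\geqslant\frac m{n^2}\bigl(\operatorname{Var}_{\mu_0}(h_0)+\operatorname{Var}_{\mu_0}(h_n)\bigr)&&\text{by independence}\\
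&\geqslant\frac{2m}{Mn^2}&&\text{by (2.3).}
\end{aligned}
$$
The claim follows from (1.1). ∎

## 3 Markov chain Monte Carlo on the sphere

Let $C\in\mathbb R^{d\times d}$ be symmetric and positive definite. Let $\Pi(x):=x/\|x\|$ be the projection onto $\mathbb S^{d-1}$, with $\Pi(0)$ fixed arbitrarily. The prior $\mu_0=\mathrm{ACG}(C)$ is the law of $\Pi(X)$ for $X\sim\mathrm N(0,C)$. A bounded measurable potential $\bar\Phi\colon\mathbb S^{d-1}\to\mathbb R$ defines the target
$$
\mu(\mathrm d\bar x):=w(\bar x)\,\mu_0(\mathrm d\bar x),\qquad w:=\frac{\mathrm e^{-\bar\Phi}}{\int\mathrm e^{-\bar\Phi}\,\mathrm d\mu_0}.
$$
We write $m:=\inf w$ and $M:=\sup w$, so that $m/M=\mathrm e^{-\operatorname{osc}\bar\Phi}$.

### 3.1 The reprojection method

The following is one step of Algorithm 4 of Lie et al. (2023).

**Transition Mechanism 3.1 (Reprojected pCN).** Fix $s\in(0,1]$ and put $\rho:=\sqrt{1-s^2}$. From the state $\bar x\in\mathbb S^{d-1}$:

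1. *Lift.* Draw $R^2$ from the Gamma distribution with shape $d/2$ and rate $\frac12\bar x^\top C^{-1}\bar x$, and set $X:=R\bar x$ with $R>0$.
2. *Propose.* Draw $W\sim\mathrm N(0,C)$ independently, and set $\bar y:=\Pi(\rho X+sW)$.
3. *Accept or reject.* Move to $\bar y$ with probability $\min\{1,\mathrm e^{\bar\Phi(\bar x)-\bar\Phi(\bar y)}\}=\min\{1,w(\bar y)/w(\bar x)\}$. Otherwise stay at $\bar x$.

Let $\bar Q$ be the proposal kernel defined by steps 1 and 2, and let $\bar K$ be the full transition kernel.

In polar coordinates $x=r\bar x$, the measure $\mathrm N(0,C)$ has density proportional to $r^{d-1}\exp(-\frac12r^2\,\bar x^\top C^{-1}\bar x)$. Given $\bar x$, the variable $t=r^2$ therefore has density proportional to $t^{d/2-1}\exp(-\frac12t\,\bar x^\top C^{-1}\bar x)$, which is the Gamma density of step 1. Consequently,
$$
\text{lifting a state with law }\mu_0\text{ gives }X\sim\mathrm N(0,C).\tag{3.1}
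$$

### 3.2 Dimension-independent spectral gap

**Theorem 3.2.** *For every dimension $d$, every positive definite $C$, every bounded measurable $\bar\Phi$ and every $s\in(0,1]$, the kernel $\bar K$ is $\mu$-reversible and*
$$
\operatorname{gap}_\mu(\bar K)\geqslant\frac{\mathrm e^{-\operatorname{osc}\bar\Phi}}{\lceil2/s\rceil^{2}}\geqslant\frac{s^2}{9}\,\mathrm e^{-\operatorname{osc}\bar\Phi}.
$$

**Proof.** By (3.1) and (2.1), the measure $\gamma:=\mu_0\otimes\bar Q$ is the law of $(\Pi(X),\Pi(Y))$ for $(X,Y)\sim\mathrm N_\rho$. Hence $\gamma$ is symmetric with marginals $\mu_0$, and applying $\Pi$ to the path of Lemma 2.1 gives a $\gamma$-path of length $\lceil2/s\rceil\leqslant3/s$.

By step 3,
$$
(\mu\otimes\bar K)(\mathrm d\bar x,\mathrm d\bar y)=\min\{w(\bar x),w(\bar y)\}\,\gamma(\mathrm d\bar x,\mathrm d\bar y)+b(\bar x)\,\mu(\mathrm d\bar x)\,\delta_{\bar x}(\mathrm d\bar y),
$$
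where $b(\bar x)\geqslant 0$ is the probability of rejection. Both terms are symmetric, so $\bar K$ is $\mu$-reversible. The first term is at least $m\gamma$, so Proposition 2.2 applies. ∎

In the setting of Lie et al. (2023), the covariances $C_d$ are truncations of one non-degenerate trace-class operator on a Hilbert space. The potentials are the restrictions to $\mathbb S^{d-1}$ of one bounded measurable function $\bar\Phi$ on its unit sphere. Restriction cannot increase the oscillation, so the corresponding targets $\mu^{(d)}$ and kernels $\bar K^{(d)}$ satisfy
$$
\inf_{d\in\mathbb N}\operatorname{gap}_{\mu^{(d)}}\bigl(\bar K^{(d)}\bigr)\geqslant\frac{s^2}{9}\,\mathrm e^{-\operatorname{osc}\bar\Phi}>0 .
$$
This is their Theorem 3.10, with an explicit constant.

### 3.3 Elliptical slice sampling

Let $\nu_0=\mathrm N(0,C)$ be a non-degenerate Gaussian measure on a separable Hilbert space $\mathbb H$. Let $\nu\propto\mathrm e^{-\Phi}\nu_0$, where $\Phi$ is bounded and measurable.

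From the state $x$, the ESS draws three independent variables: a level $T$ uniform on $(0,\mathrm e^{-\Phi(x)})$, a vector $V\sim\nu_0$, and an angle $\Theta$ uniform on $[0,2\pi)$. It returns the candidate $y=x\cos\Theta+V\sin\Theta$ if $\mathrm e^{-\Phi(y)}>T$. Otherwise it draws further angles uniformly from a bracket, initially $(\Theta-2\pi,\Theta)$, until a candidate passes this test. Each rejected angle replaces the endpoint of the bracket that has the same sign. Denote the resulting kernel by $K_{\mathrm E}$.

In this subsection only, we use one external result (Hasenpflug et al., 2025, Corollary 2.8 and Theorem 3.1): *if $\mathrm e^{-\Phi}$ is lower semicontinuous, then the loop terminates almost surely and $K_{\mathrm E}$ is $\nu$-reversible.*

The reprojected ESS kernel $\bar K_{\mathrm E}$ (Lie et al., 2023, Algorithm 5) lifts as in Transition Mechanism 3.1, makes one ESS step in $\mathbb R^d$ with $\Phi=\bar\Phi\circ\Pi$, and applies $\Pi$. The origin is almost surely never a candidate, so we may set $\Phi(0):=\sup\bar\Phi$. Then $\Phi$ is upper semicontinuous whenever $\bar\Phi$ is.

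**Theorem 3.3.** *If $\Phi\colon\mathbb H\to\mathbb R$ and $\bar\Phi\colon\mathbb S^{d-1}\to\mathbb R$ are bounded and upper semicontinuous, then*
$$
\operatorname{gap}_\nu(K_{\mathrm E})\geqslant\tfrac14\,\mathrm e^{-\operatorname{osc}\Phi}
\qquad\text{and}\qquad
\operatorname{gap}_\mu(\bar K_{\mathrm E})\geqslant\tfrac14\,\mathrm e^{-\operatorname{osc}\bar\Phi}.
$$

**Proof.** Let $U,V\sim\nu_0$ and the uniform angle $\Theta$ be independent, and put $Y:=U\cos\Theta+V\sin\Theta$. Conditionally on $\Theta$, (2.1) gives
$$
(U,Y)\sim\mathrm N_{\cos\Theta},\qquad (Y,V)\sim\mathrm N_{\sin\Theta}.
$$
Since $\cos\Theta$ and $\sin\Theta$ have the same law, the two pairs have the same symmetric law $\gamma$, with marginals $\nu_0$. Thus $U,Y,V$ is a $\gamma$-path of length $2$.

Write $p:=\mathrm d\nu/\mathrm d\nu_0$. Given $x$ and the first candidate $y$, that candidate is returned with probability $\min\{1,p(y)/p(x)\}$. Discarding all other outcomes gives
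$$
\nu\otimes K_{\mathrm E}\geqslant\min\{p(x),p(y)\}\,\gamma\geqslant(\inf p)\,\gamma .
$$
Proposition 2.2 yields the first bound.

For the second bound, take $\mathbb H=\mathbb R^d$ and $\Phi$ as in the definition of $\bar K_{\mathrm E}$, so that $p=w\circ\Pi$ away from the origin. Weighting (3.1) by $w$ shows that lifting a state with law $\mu$ gives $X\sim\nu$. Therefore $\mu\otimes\bar K_{\mathrm E}$ is the image of $\nu\otimes K_{\mathrm E}$ under $\Pi\times\Pi$. It is thus symmetric and at least $m\bar\gamma$, where $\bar\gamma$ is the image of $\gamma$. Apply Proposition 2.2 to the $\bar\gamma$-path $\Pi(U),\Pi(Y),\Pi(V)$. ∎

## 4 Closing remarks

The bounds do not depend on the dimension or on the covariance because the paths are built with scalar coefficients. The geometry of the sphere enters only through (3.1). In particular, omitting the lift and the projection from the proof of Theorem 3.2 gives the same bound for the ordinary pCN algorithm on any separable Hilbert space.

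The constant is not optimal. The longer route through Gebelein's inequality in Section 1.3 gives $1-\sqrt{1-s^2}$ in place of $s^2/9$. That quantity lies between $s^2/2$ and $s^2$, so the elementary argument loses a factor of at most $9$.

Like the theorem of Lie et al. (2023), our results require a bounded potential. Classes of unbounded potentials for pCN are treated by Hairer et al. (2014) and Kim and Rao (2026). The corresponding question for the ESS is not settled here.
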